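\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\RedeclareSectionCommand[font=\normalfont\bfseries,afterskip=-1em]{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\QQab}{\QQ^{\mathrm{ab}}}
\newcommand{\SLZ}{\mathrm{SL}_2(\ZZ)}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
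\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\fe}{\mathrm{fe}}
\newcommand{\frake}{\mathfrak{e}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On the Correctness of an Algorithm for\\ General Vector-valued Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\noindent
\textbf{Abstract:}
Magnusson and Raum gave an algorithm that finds the Fourier expansions of all vector-valued modular forms of weight at least~$2$ and congruence type. Its correctness rests on a theorem of Raum and Xi\`a on products of two Eisenstein series, and through it on newforms, vector-valued Hecke operators, and deep nonvanishing results for central $\rmL$-values. We give a short proof of correctness, including the required theorem on products, that uses none of these. Its core is one Rankin--Selberg unfolding, valid for all weights and all cusp forms, and two elementary lemmas on additive twists.
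\\[.3\baselineskip]
\textsf{\textbf{vector-valued modular forms $\cdot$ products of Eisenstein series $\cdot$ additive twists}}
\\[.2\baselineskip]
\textsf{\textbf{MSC Primary: 11F30 $\cdot$ MSC Secondary: 11F11, 11F67}}
\end{abstract}

\noindent
Products of Eisenstein series are among the few modular forms whose Fourier expansions can be written down at every cusp. Magnusson and Raum~\cite{MR} turned this into an algorithm for vector-valued modular forms. It determines the invariant vectors in a representation of a finite group, replaces them by sums of products of at most two Eisenstein series, and row reduces the resulting expansions. We recall it as Algorithm~\ref{alg:main}, and give a new proof of their main theorem.

\begin{maintheorem}[Magnusson--Raum]\label{thm:A}
Let $k \ge 2$ be an integer, $\Ga \subseteq \SLZ$ a subgroup, and $\rho$ a finite-dimensional complex representation of\/ $\Ga$ with congruence kernel. For every prescribed precision, Algorithm~\ref{alg:main} returns to that precision the Fourier expansions of a basis of\/ $\rmM_k(\rho)$ whose coefficients are algebraic.
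\end{maintheorem}

The difficulty is to show that the algorithm misses no modular form. In~\cite{MR} this is quoted from Raum and Xi\`a~\cite{RX}. Here we prove it, in the following form, where $\cE_j(N)$ is the space of Eisenstein series of weight~$j$ for $\Ga(N)$ and a product of spaces is the span of all products.

\begin{maintheorem}[Raum--Xi\`a]\label{thm:B}
Let $l$, $m$, $N$ be positive integers and $k = l+m$. There is a multiple $N_0$ of $N$ such that
\[
  \rmM_k(\Ga(N)) \subseteq \cE_k(N) + \cE_l(N_0) \cdot \cE_m(N_0).
\]
\end{maintheorem}

The standard approach to such statements goes back to Rankin~\cite{Rankin} and Kohnen--Zagier~\cite{KZ}: a cusp form that is orthogonal to all products gives rise to vanishing $\rmL$-values, and one shows that too many of them vanish. Higher levels were treated by Borisov--Gunnells~\cite{BG1,BG2}, Khuri-Makdisi~\cite{KM}, and Dickson--Neururer~\cite{DN}, among others. Raum~\cite{Raum} proposed to fix the two weights and let the level vary. Following that route, \cite{RX} reduces Theorem~\ref{thm:B} to newforms by means of vector-valued Hecke operators, and then needs nonzero Dirichlet twists of critical values. For central values it appeals to Waldspurger~\cite{Wald} and Kohnen--Zagier, and in weight~$2$ to Ono--Skinner~\cite{OS}.

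We keep the Rankin--Selberg method, but change the test functions. Ours are, up to regularization and a constant factor,
\[
  \sum_{\substack{a,b,c,d \in \ZZ \\ N \mid c}}
  \frac{\chi(d)\, \big( e((ad-bc)y) - e((ad-bc)y') \big)}
       {\big(a\tau+b + x(c\tau+d)\big)^{l}\, (c\tau+d)^{m}},
  \qquad x, y, y' \in \QQ,
\]
where $e(z) = \exp(2\pi i z)$. They are finite sums of products of Eisenstein series of large level, but they have level~$N$ themselves. The argument can therefore stay in one space of cusp forms, and needs no eigenforms. Unfolding yields $\rmL$-values at $m$ and $k-1$ with \emph{additive} twists. For these, nonvanishing is elementary: a polynomial identity moves the question from $m$ to $k-1$, where it is settled by continuity or by the maximum principle. Finally, the difference in the numerator removes the non-holomorphic Eisenstein series of weight~$2$ from both factors at once.

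Section~\ref{sec:prelim} lists the textbook results that we use. We prove Theorem~\ref{thm:B} in Section~\ref{sec:products} and Theorem~\ref{thm:A} in Section~\ref{sec:algorithm}. Section~\ref{sec:comparison} compares the proof with earlier ones and records the origin of its ingredients.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states classical facts, for which \cite{DS,Miyake} are general references. Throughout, $l, m \ge 1$ are integers and $k = l+m$. We put $q = e(\tau)$ and $T = \smat{1}{1}{0}{1}$, and write $c(f;n)$ for the coefficient of $q^n$ in~$f$. Elements of $\ZZ^2$ are row vectors. The spaces of modular forms and cusp forms for $\Ga_0(N)$ with Dirichlet character~$\chi$ are $\rmM_k(N,\chi)$ and $\rmS_k(N,\chi)$.

\subsection{Vector-valued modular forms}\label{ssec:vv}

Let $\rho$ be as in Theorem~\ref{thm:A}, with representation space $V(\rho)$. Its level is the least $N$ with $\Ga(N) \subseteq \ker\rho$. The space $\rmM_k(\rho)$ consists of the functions $F : \HS \to V(\rho)$ with coordinates in $\rmM_k(\Ga(N))$ such that $F|_k\ga = \rho(\ga) F$ for all $\ga \in \Ga$. The induction of $\rho$ to $\SLZ$ is again trivial on $\Ga(N)$, and
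\[
  \rmM_k(\rho) \longrightarrow \rmM_k\big(\mathrm{Ind}_\Ga^{\SLZ} \rho\big),
  \qquad
  F \longmapsto \sum_{\ga \in \Ga \backslash \SLZ} \ga^{-1} \otimes F|_k\ga,
\]
is an isomorphism whose inverse reads off the component at the trivial coset. From now on we therefore assume that $\Ga = \SLZ$.

We let $\ga \in \SLZ$ act on scalar-valued forms by $f \mapsto f|_k\ga^{-1}$ and write $\rmH^0$ for invariant vectors. Then by definition
\begin{equation}\label{eq:invariants}
  \rmM_k(\rho) = \rmH^0\big( \rmM_k(\Ga(N')) \otimes \rho \big)
  \qquad\text{for every multiple $N'$ of $N$.}
\end{equation}

\subsection{Eisenstein series}

For $j \ge 1$, a function $\phi : (\ZZ/N\ZZ)^2 \to \CC$, and large $\Re s$, set
\[
  G_j(\phi;\tau,s)
  = (-2\pi i)^{-j} \sum_{(c,d) \in \ZZ^2 \setminus \{0\}}
  \frac{\phi(c,d)\, (\Im\tau)^s}{(c\tau+d)^{j}\, |c\tau+d|^{2s}} .
\]
We use three classical facts. See \cite{Hecke}, Chapter~7 of~\cite{Miyake}, Chapter~4 and Section~5.11 of~\cite{DS}, and Section~9 of~\cite{ShimuraBook}.
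\begin{enumerate}
\item[(E1)]
The series continues to an entire function of~$s$. It grows at most polynomially at the cusps, locally uniformly in~$s$. The slash operator $|_j\ga$, $\ga \in \SLZ$, replaces $\phi$ by $v \mapsto \phi(v\ga^{-1})$.

\item[(E2)]
If $j \ne 2$ or $\sum_v \phi(v) = 0$, then $G_j(\phi) := G_j(\phi;\,\cdot\,,0)$ lies in $\rmM_j(\Ga(N))$. For any period $R \ge 1$ of $\phi$ in its second variable, it equals
\[
  c_0 + \frac{1}{(j-1)!\,R^j} \sum_{a,n \ge 1}\, \sum_{b \bmod R}
  \big( \phi(a,b) + (-1)^j \phi(-a,-b) \big)\, n^{j-1}\, e\Big( \frac{n(a\tau+b)}{R} \Big).
\]
The constant $c_0$ is explicitly known, and lies in $\QQab$ if the values of $\phi$ do.

\item[(E3)]
Let $\cE_j(N)$ be the space of all forms in~(E2). For $k \ge 2$, the Petersson product gives an orthogonal decomposition $\rmM_k(\Ga(N)) = \cE_k(N) \oplus \rmS_k(\Ga(N))$.
\end{enumerate}
Clearly $\cE_j(N) \subseteq \cE_j(tN)$ for integers $t \ge 1$. The substitution $\tau \mapsto \tau/t$ also maps $\cE_j(N)$ into $\cE_j(tN)$, since it replaces $\phi$ by $t^j \phi(c,d/t)$, read as $0$ if $t \nmid d$.

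Let $\delta_v$ be the indicator function of $v \in (\ZZ/N\ZZ)^2$. We put
\[
  G_{j,N,v} = G_j(\delta_v) \quad\text{if $j \ne 2$},
  \qquad
  G_{2,N,v} = G_2(\delta_v - N^{-2}).
\]
Apart from the factor $(-2\pi i)^{-j}$, which makes their coefficients algebraic, these are the series used in~\cite{MR}. Call $v = (c,d)$ primitive if $\gcd(c,d,N) = 1$. The $G_{j,N,v}$ with primitive $v$ span $\cE_j(N)$. Indeed, every nonzero vector in $\ZZ^2$ is uniquely $t$ times a primitive one, where $t$ is a product of primes dividing~$N$, and the sum of $t^{-j-2s}$ over these~$t$ converges absolutely for $\Re s > -1/2$.

\subsection{Hecke operators and additive twists}

For $f \in \rmS_k(\Ga_1(N))$ and $x \in \QQ$, the additive twist is
\begin{equation}\label{eq:twist}
  \rmL(f,x,s) = \sum_{n \ge 1} \frac{c(f;n)\, e(nx)}{n^s}
  = \frac{(2\pi)^s}{\Ga(s)} \int_0^\infty f(x+it)\, t^{s-1}\, dt .
\end{equation}
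The integral shows that it is entire in $s$, because $f$ decays exponentially at the cusps $x$ and~$\infty$.

The Hecke operators $\rmT_a$, $a \ge 1$, preserve $\rmS_k(N,\chi)$, and by Proposition~5.3.1 of~\cite{DS},
\begin{equation}\label{eq:hecke}
  c(\rmT_a f; n) = \sum_{r \mid \gcd(a,n)} \chi(r)\, r^{k-1}\, c(f; an/r^2) = c(\rmT_n f; a).
\end{equation}
We need nothing else from Hecke theory.

\section{Products of Eisenstein series}\label{sec:products}

The goal of this section is Theorem~\ref{thm:B}. We first show that additive twists detect cusp forms, then construct the test functions, and finally express their Petersson products through additive twists.

\subsection{Vanishing of additive twists}

We start at the critical point $k-1$.

\begin{lemma}\label{la:edge}
Let $M \ge 2$ and $F^+, F^- \in \rmS_k(\Ga_1(M))$. For $y \in \QQ$ put
\[
  \lambda(y) = \rmL(F^+,y,k-1) + \rmL(F^-,-y,k-1).
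\]
If $\lambda(b/d) = \lambda(1/d)$ for all integers $b, d$ with $\gcd(d,bM) = 1$, then $F^+ = F^- = 0$.
\end{lemma}

\begin{proof}
Let $k \ge 3$. Uniformly in $y \in \RR$, the functions $F^\pm(y+it)$ are $O(t^{-k/2})$ and decay exponentially as $t \to \infty$. Since $k-2-k/2 > -1$, the integral in~\eqref{eq:twist} extends $\lambda$ to a continuous function on $\RR/\ZZ$. Every real $y$ is a limit of fractions $b/p$ with primes $p \to \infty$ and $p \nmid bM$. Hence $\lambda(y) = \lim \lambda(1/p) = \lambda(0)$. By Fubini's theorem, the Fourier coefficient of $\lambda$ of index $\pm n$, $n \ge 1$, is $c(F^\pm;n)\, n^{1-k}$. As $\lambda$ is constant, these all vanish.

Let $k = 2$. Consider the harmonic function
\[
  h(\tau) = \sum_{n \ge 1} \frac{c(F^+;n)\, e(n\tau) + c(F^-;n)\, e(-n\bar\tau)}{n},
  \qquad
  dh = 2\pi i\, \big( F^+(\tau)\, d\tau - F^-(-\bar\tau)\, d\bar\tau \big).
\]
Since $F^\pm$ are cusp forms, $h$ extends continuously to $\HS \cup \QQ \cup \{\infty\}$ with its usual topology, and $h = \lambda$ on~$\QQ$. The reflection $\tau \mapsto -\bar\tau$ normalizes $\Ga_1(M)$, so $dh$ is invariant under this group. Thus $h \circ \ga - h$ is constant for every $\ga = \smat{a}{b}{c}{d} \in \Ga_1(M)$. For the matrix $\smat{1}{0}{d-1}{1} \in \Ga_1(M)$ this constant is zero, because it fixes~$0$. It maps $1$ to $1/d$, and therefore
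\[
  h(\ga 0) = h(b/d) = h(1/d) = h(1) = h(0).
\]
So $h$ is invariant under $\Ga_1(M)$. It descends to a continuous function on the compact Riemann surface $X_1(M)$ that is harmonic off a finite set, hence everywhere. By the maximum principle $dh = 0$, that is, $F^+ = F^- = 0$.
\end{proof}

Every other critical point, including the central one, can be reduced to this case.

\begin{lemma}\label{la:shift}
If $f \in \rmS_k(\Ga_1(N))$ satisfies $\rmL(f,x,m) = 0$ for all $x \in \QQ$, then $f = 0$.
\end{lemma}

\begin{proof}
Let $\ga = \smat{1}{0}{N}{1}$. Given a rational $x \ne 1/N$, put $x' = \ga^{-1} x \in \QQ$. We have
\[
  \ga z - x = \frac{z-x'}{(Nz+1)(Nx'+1)},
  \qquad
  \ga z - \frac1N = \frac{-1}{N(Nz+1)},
\]
and $f(\ga z)\, d(\ga z) = (Nz+1)^{k-2} f(z)\, dz$. When we substitute $\ga z$ for $z$, the powers of $Nz+1$ cancel:
\[
  \int_x^{1/N} f(z)\, (z-x)^{m-1} \big(z - \tfrac1N\big)^{l-1} dz
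  = \frac{(-N)^{1-l}}{(Nx'+1)^{m-1}} \int_{x'}^{i\infty} f(z)\, (z-x')^{m-1}\, dz .
\]
The right hand side is a multiple of $\rmL(f,x',m) = 0$. On the left, we move the path of integration so that it passes through $i\infty$. With $t = 1/N - x$ this gives
\[
  \int_0^{i\infty} f(x+z)\, z^{m-1} (z-t)^{l-1}\, dz
  = \int_0^{i\infty} f\big(\tfrac1N+z\big)\, (z+t)^{m-1} z^{l-1}\, dz .
\]
Now let $x$ run through a class in $\QQ/\ZZ$. The function $f(x+z)$ does not change, so the two sides are fixed polynomials in $t$ that agree at infinitely many points. They therefore agree at $t = 0$, which says that $\rmL(f,x,k-1) = \rmL(f,1/N,k-1)$. Thus $\rmL(f,\,\cdot\,,k-1)$ is constant on $\QQ$, and Lemma~\ref{la:edge} applies with $F^+ = f$, $F^- = 0$, and $M = 2N$.
\end{proof}

\subsection{A family of test functions}\label{ssec:kernel}

Fix a Dirichlet character $\chi$ modulo $N$ with $\chi(-1) = (-1)^k$. A test function depends on the following data:
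\begin{itemize}
\item a rational number $x$ and a multiple $M \ge 2$ of $N$ with $Mx \in \ZZ$;
\item rational numbers $y, y'$ with the same reduced denominator $D$, where $\gcd(D,M) = 1$.
\end{itemize}
Put $\beta(n) = e(ny) - e(ny')$. For $u = (a,b)$ and $v = (c,d)$ in $\ZZ^2$ let $\det(u,v) = ad-bc$ and
\[
  \phi_v(u) =
  \begin{cases}
    \beta\big( \det(u,v)/M \big), & \text{if $u \equiv Mx\, v \pmod{M}$;} \\
    0, & \text{otherwise.}
  \end{cases}
\]
The congruence implies that $M$ divides $\det(u,v)$, and $\phi_v(u)$ depends only on $u$ and $v$ modulo $MD$. We define $g_v = G_l(\phi_v;\,\cdot\,,0)$ and
\begin{equation}\label{eq:kernel}
  K(\tau,s) = \sum_{\substack{v = (c,d) \bmod MD \\ N \mid c}} \chi(d)\, g_v(\tau)\, G_m(\delta_v;\tau,s),
  \qquad
  K = K(\,\cdot\,,0).
\end{equation}
For $\ga \in \SLZ$ we have $\phi_{v\ga}(u\ga) = \phi_v(u)$, and hence $g_v|_l\ga = g_{v\ga}$ by~(E1). Writing $d_\ga$ for the lower right entry of~$\ga$, we conclude that
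\begin{equation}\label{eq:character}
  K(\,\cdot\,,s) \big|_k \ga = \bar\chi(d_\ga)\, K(\,\cdot\,,s)
  \qquad\text{for $\ga \in \Ga_0(N)$.}
\end{equation}

\begin{lemma}\label{la:kernel}
We have $g_v \in \cE_l(MD)$ and $K \in \big( \cE_l(MD) \cdot \cE_m(MD) \big) \cap \rmM_k(N,\bar\chi)$.
\end{lemma}

\begin{proof}
Choose $M'$ with $MM' \equiv 1 \pmod{D}$. Then $\phi_v(u)$ is the product of a function of $u, v$ modulo $M$ and the function $\beta(M'\det(u,v))$ of $u, v$ modulo~$D$. The sum of $e(yM'\det(u,v))$ over $u$ modulo $D$ equals $D^2$ if $v \equiv 0 \pmod{D}$ and $0$ otherwise. The same holds for $y'$, so $\beta(M'\det(u,v))$ has sum zero in~$u$. By symmetry it has sum zero in~$v$. Since $N \mid M$, the Chinese Remainder Theorem gives
\[
  \sum_{u \bmod MD} \phi_v(u) = 0
  \qquad\text{and}\qquad
  \sum_{\substack{v = (c,d) \bmod MD \\ N \mid c}} \chi(d)\, \phi_v = 0 .
\]
The first equation shows that $g_v \in \cE_l(MD)$. By the second one, \eqref{eq:kernel} is unchanged if we replace each $\delta_v$ by $\delta_v - (MD)^{-2}$, which has sum zero. Hence $K \in \cE_l(MD) \cdot \cE_m(MD)$, and \eqref{eq:character} finishes the proof.
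\end{proof}

\subsection{Unfolding}

The map $f \mapsto f^{\mathrm c}$, where $f^{\mathrm c}(\tau) = \overline{f(-\bar\tau)}$, is a bijection from $\rmS_k(N,\chi)$ to $\rmS_k(N,\bar\chi)$. We write $\langle\,\cdot\,,\,\cdot\,\rangle$ for the unnormalized Petersson product for $\Ga_0(N)$.

\begin{proposition}\label{prop:unfolding}
Let $f \in \rmS_k(N,\chi)$. For every $x \in \QQ$, the series
\[
  F_x = \sum_{a \ge 1} \rmL(\rmT_a f, x, m)\, q^a
\]
lies in $\rmS_k(N,\chi)$. For $K$ as in~\eqref{eq:kernel} there is a constant $C \ne 0$ such that
\[
  \langle K, f^{\mathrm c} \rangle = C\, \big( \lambda(y) - \lambda(y') \big),
  \qquad
  \lambda(y) = \rmL(F_x,y,k-1) + (-1)^l\, \rmL(F_{-x},-y,k-1).
\]
\end{proposition}

\begin{proof}
Choose a basis $f_i$ of $\rmS_k(N,\chi)$ in reduced echelon form, with pivots~$n_i$. By~\eqref{eq:hecke},
\begin{equation}\label{eq:separation}
  \rmT_a f = \sum_i c(\rmT_a f; n_i)\, f_i = \sum_i c(\rmT_{n_i} f; a)\, f_i .
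\end{equation}
Hence $F_x = \sum_i \rmL(f_i,x,m)\, \rmT_{n_i} f$ lies in $\rmS_k(N,\chi)$.

Let $\Re s$ be large. Each nonzero $v = (c,d) \in \ZZ^2$ with $N \mid c$ and $\gcd(d,N) = 1$ is uniquely of the form $(0,r)\ga$ with $r \ge 1$ prime to $N$ and $\ga \in T^\ZZ \backslash \Ga_0(N)$. Inserting the series for $G_m$ into~\eqref{eq:kernel}, we obtain
\[
  K(\,\cdot\,,s) = (-2\pi i)^{-m} \sum_{r \ge 1} \frac{\chi(r)}{r^{m+2s}}
  \sum_{\ga \in T^\ZZ \backslash \Ga_0(N)} \chi(d_\ga)\, \big( g_{(0,r)}\, (\Im\tau)^s \big) \big|_k \ga .
\]
The function $\phi_{(0,r)}(a,b)$ equals $\beta(ar/M)$ if $(a,b) \equiv (0,Mxr) \pmod{M}$, and vanishes otherwise. So (E2) with $R = M$ yields
\begin{gather*}
  g_{(0,r)} = c_0 + \frac{1}{(l-1)!\, M^l} \sum_{a,n \ge 1} n^{l-1}\, w(nr,ar)\, q^{an},
  \\
  \text{where}\quad
  w(n,a) = e(nx)\, \beta(a) + (-1)^l\, e(-nx)\, \beta(-a).
\end{gather*}
There are only finitely many $g_v$, and their coefficients grow polynomially. Hence the following unfolding converges absolutely. The factor~$2$ accounts for $-1 \in \Ga_0(N)$.
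\begin{align*}
  \langle K(\,\cdot\,,s), f^{\mathrm c} \rangle
  &= \frac{2}{(-2\pi i)^m} \sum_{r \ge 1} \frac{\chi(r)}{r^{m+2s}}
     \int_0^\infty\!\! \int_0^1 g_{(0,r)}(\xi+it)\, f(-\xi+it)\, t^{k+s-2}\, d\xi\, dt
  \\
  &= C(s) \sum_{r,a,n \ge 1} \frac{\chi(r)\, r^{k-1}\, c(f;an)\, w(nr,ar)}{(nr)^{m+s}\, (ar)^{k-1+s}}
  \\
  &= C(s) \sum_{a,n \ge 1} \frac{c(\rmT_a f;n)\, w(n,a)}{n^{m+s}\, a^{k-1+s}} .
\end{align*}
The last step is~\eqref{eq:hecke}, and
\[
  C(s) = \frac{2\, \Ga(k-1+s)}{(-2\pi i)^m\, (l-1)!\, M^l\, (4\pi)^{k-1+s}} .
\]
Equation~\eqref{eq:separation} separates the variables $a$ and~$n$. It shows that the last double sum equals $\Lambda(y,s) - \Lambda(y',s)$, where
\[
  \Lambda(y,s) = \sum_i \sum_{\epsilon = \pm 1} \epsilon^l\,
  \rmL(f_i, \epsilon x, m+s)\, \rmL(\rmT_{n_i} f, \epsilon y, k-1+s).
\]
This function is entire in~$s$. So is $\langle K(\,\cdot\,,s), f^{\mathrm c} \rangle$, by~(E1) and because $f$ is a cusp form. We may therefore set $s = 0$. Since $\Lambda(y,0) = \lambda(y)$, the claim follows with $C = C(0)$.
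\end{proof}

\subsection{The span of the products}

We now combine the three lemmas with Proposition~\ref{prop:unfolding}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f \in \rmS_k(N,\chi)$, and suppose that $f^{\mathrm c}$ is orthogonal to all test functions~$K$. Fix $x$ and $M$, and let $y, y'$ vary. By Proposition~\ref{prop:unfolding}, the forms $F^+ = F_x$ and $F^- = (-1)^l F_{-x}$ satisfy the hypothesis of Lemma~\ref{la:edge}. Hence $\rmL(f,x,m) = c(F_x;1) = 0$. This holds for all $x \in \QQ$, so $f = 0$ by Lemma~\ref{la:shift}.

The decomposition in~(E3) is orthogonal and stable under $\SLZ$. The cuspidal parts of the test functions therefore lie in $\rmS_k(N,\bar\chi)$, and we have just shown that they span it. By Lemma~\ref{la:kernel}, the vector space
\[
  W_\infty = \bigcup_{N' \ge 1} \big( \cE_k(N') + \cE_l(N') \cdot \cE_m(N') \big)
\]
contains $\rmS_k(N,\bar\chi)$ for all $N$ and $\chi$, and thus $\rmS_k(\Ga_1(N))$ for all~$N$. If $f \in \rmS_k(\Ga(N))$, then $f(N\tau)$ lies in $\rmS_k(\Ga_1(N^2))$. Since $W_\infty$ is stable under $\tau \mapsto \tau/N$, it contains $f$. By~(E3) it contains all of $\rmM_k(\Ga(N))$.

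This space has finite dimension. So there is one multiple $N_0$ of $N$ such that each of its elements can be written as $E + Q$ with $E \in \cE_k(N_0)$ and $Q \in \cE_l(N_0) \cdot \cE_m(N_0)$. After averaging over $\Ga(N)/\Ga(N_0)$, we may assume that $E$ is invariant under $\Ga(N)$. Being orthogonal to cusp forms, it then lies in $\cE_k(N)$.
\end{proof}

\section{Main algorithm}\label{sec:algorithm}

It remains to pass from Theorem~\ref{thm:B} to Theorem~\ref{thm:A}. This step is linear algebra, and we follow the outline of~\cite{MR}. Fix $k \ge 2$, any splitting $k = l+m$ into positive integers, and a representation $\rho$ of $\SLZ$ of level~$N$.

Let $\rho_N$ be the permutation representation with basis $\frake_v$, indexed by primitive $v \in (\ZZ/N\ZZ)^2$, and action $\ga\, \frake_v = \frake_{v\ga^{-1}}$. It is induced from the trivial representation of $\Ga_1(N)$ and is self-dual, so we do not distinguish it from the $\rho_N^\vee$ of~\cite{MR}. For a multiple $N_0$ of $N$, put
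\[
  U = \rho_N \oplus ( \rho_{N_0} \otimes \rho_{N_0} ),
  \qquad
  W = \cE_k(N) + \cE_l(N_0) \cdot \cE_m(N_0).
\]
The substitution
\begin{equation}\label{eq:substitution}
  \frake_v \longmapsto G_{k,N,v},
  \qquad
  \frake_u \otimes \frake_v \longmapsto G_{l,N_0,u}\, G_{m,N_0,v}
\end{equation}
maps $U$ onto $W$, and is equivariant by~(E1). In view of~\eqref{eq:invariants}, it induces a map
\[
  \Phi :\, \rmH^0(U \otimes \rho) \longrightarrow \rmH^0(W \otimes \rho) \subseteq \rmM_k(\rho).
\]
We call $N_0$ \emph{admissible} if the last inclusion is an equality. This is the condition imposed on $N_0$ in~\cite{MR}.

\begin{proposition}\label{prop:surjective}
The map $\Phi$ has image $\rmH^0(W \otimes \rho)$. Admissible $N_0$ exist, and their multiples are admissible.
\end{proposition}

\begin{proof}
Lift an invariant vector of $W \otimes \rho$ to $U \otimes \rho$ and average the lift over the finite group $\SLZ/\Ga(N_0)$. This gives an invariant lift. The integer $N_0$ of Theorem~\ref{thm:B} is admissible by~\eqref{eq:invariants}, and passing to a multiple can only enlarge~$W$.
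\end{proof}

\subsection{Fourier expansions}

The Fourier expansion of $F \in \rmM_k(\rho)$ is a power series in $q^{1/N}$. We write $\fe_P(F)$ for its truncation to exponents less than~$P$. The next lemma is the Sturm bound with its usual proof.

\begin{lemma}\label{la:sturm}
If $P > k/12$, then $\fe_P$ is injective on $\rmM_k(\rho)$.
\end{lemma}

\begin{proof}
Suppose that $\fe_P(F) = 0$, and let $f$ be a coordinate of~$F$. Each $f|_k\ga$ is a linear combination of coordinates of $F$, and so has order at least $P$ at~$\infty$. Their product over the $n$ cosets of $\Ga(N)$ in $\SLZ$ has level one, weight $kn$, and order at least $nP > kn/12$. It vanishes by the valence formula, and hence $f = 0$.
\end{proof}

\subsection{Algebraic Fourier coefficients}\label{ssec:algebraic}

By Brauer's theorem, every complex representation of a finite group can be realized over a cyclotomic field (Section~12.3 of~\cite{Serre}). As in~\cite{MR}, we take $\rho$ to be given by matrices over $\QQab$, and Fourier coefficients refer to the corresponding basis of $V(\rho)$. The induction in Section~\ref{ssec:vv} preserves this property.

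The space $\rmH^0(U \otimes \rho)$ is cut out by finitely many linear equations over $\QQab$. Gaussian elimination thus yields a basis $\cB$ of it whose vectors have coordinates in $\QQab$. By~(E2), all Fourier coefficients of the forms $\Phi(b)$, $b \in \cB$, have coordinates in $\QQab$.

\subsection{Statement of the algorithm}

The following is the precise version of Theorem~\ref{thm:A}. As in~\cite{MR}, the algorithm uses $\dim \rmM_k(\rho)$ for its stopping test. For $k \ge 2$ this number is given by the Riemann--Roch theorem.

\begin{theorem}\label{thm:algorithm}
Let $P > k/12$. For every admissible $N_0$ and every choice made in Step~2, Algorithm~\ref{alg:main} returns the image under $\fe_P$ of a basis of\/ $\rmM_k(\rho)$, all of whose Fourier coefficients have coordinates in~$\QQab$.
\end{theorem}

\begin{algorithm}[Magnusson--Raum]\label{alg:main}
The input consists of $k = l+m$, $\rho$, and $P$.
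\begin{enumerate}
\item Let $N$ be the level of $\rho$, take an admissible $N_0$, and round $P$ up to an element of $\frac1N \ZZ$. Let $A$ be a matrix with no rows and $PN \dim\rho$ columns.
\item Compute a basis $\cB$ over $\QQab$ of
\[
  \rmH^0(U \otimes \rho) = \rmH^0(\rho_N \otimes \rho) \oplus \rmH^0(\rho_{N_0} \otimes \rho_{N_0} \otimes \rho),
\]
and split it into blocks $\cB_1, \dots, \cB_I$, $I \ge 1$.
\item For $i = 1, \dots, I$:
\begin{enumerate}
\item For each $b \in \cB_i$, evaluate~\eqref{eq:substitution} on $b$ with Fourier expansions modulo $q^P$, and append the resulting coefficients to $A$ as a row.
\item Bring $A$ into reduced row echelon form.
\item If the rank of $A$ equals $\dim \rmM_k(\rho)$, return its nonzero rows and stop.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:algorithm} and~\ref{thm:A}]
Truncation of power series respects sums and products, so the row appended for $b$ is $\fe_P(\Phi(b))$. The rank of $A$ is the same over $\QQab$ and over~$\CC$. By Lemma~\ref{la:sturm}, it equals the dimension of the span of the forms $\Phi(b)$ processed so far. The test in Step~3(c) thus succeeds exactly when these forms span $\rmM_k(\rho)$. By Proposition~\ref{prop:surjective}, this happens at the latest for $i = I$. The nonzero rows of $A$ are then the truncations of a basis of $\rmM_k(\rho)$. This basis consists of $\QQab$-linear combinations of the $\Phi(b)$, so its coefficients are as claimed by Section~\ref{ssec:algebraic}.

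Theorem~\ref{thm:A} follows: admissible $N_0$ exist by Proposition~\ref{prop:surjective}, a smaller precision is obtained by truncating the output, and subgroups $\Ga$ were dealt with in Section~\ref{ssec:vv}.
\end{proof}

\begin{remark}\label{rm:search}
No admissible $N_0$ has to be known in advance. If Steps~2 and~3 are run with an arbitrary multiple $N_0$ of $N$, the same proof shows that the test in Step~3(c) succeeds at some point if and only if $N_0$ is admissible. Trying $N_0 = N \cdot j!$ for $j = 1, 2, \dots$ therefore ends with a correct output, by Proposition~\ref{prop:surjective}.
\end{remark}

\section{Comparisons with alternative proofs}\label{sec:comparison}

We close by describing what has been removed from the original proof, and which ideas we have taken from elsewhere.

\subsection{Newforms and Dirichlet twists}

The proof of Theorem~\ref{thm:B} in~\cite{RX} uses the vector-valued Hecke operators of~\cite{Raum} to pass to representations with $T$-fixed vectors, to discard oldforms, and to realize Dirichlet twists. It then combines Rankin's formula for newforms with the nonvanishing theorems named in the introduction. In Section~\ref{sec:products}, the substitution $\tau \mapsto N\tau$ and the identity~\eqref{eq:separation} replace these reductions, and Lemmas~\ref{la:edge} and~\ref{la:shift} replace the nonvanishing theorems. No Euler product occurs, and the trivial bound for cusp forms suffices. The existence of a basis with algebraic coefficients, for which \cite{MR} cites Deligne--Rapoport, comes out as a consequence.

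For $k \ge 3$, Raum and Xi\`a also give a closed formula for $N_0$ and show that the summand $\cE_k(N)$ can be omitted at a larger level. These refinements are not part of Theorem~\ref{thm:A} or of the statement quoted in~\cite{MR}, and we do not reprove them. Remark~\ref{rm:search} determines a suitable $N_0$ in all weights.

\subsection{Kernels and periods}

Our test functions are relatives of the twisted double Eisenstein series of Diamantis and O'Sullivan~\cite{DO}, which represent products of $\rmL$-values with an additive twist in level one. Khuri-Makdisi and Raji~\cite{KMR} express the Petersson product of an arbitrary cusp form and a product of two Eisenstein series as a sum of periods weighted by determinants. What we add is the periodic weight $\beta$ on the determinant, which provides a second, independent twist and ensures holomorphy. The series $F_x$, in the untwisted case, appears in the work of Borisov and Gunnells~\cite{BG1,BG2}.

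The case $k = 2$ of Lemma~\ref{la:edge} adapts the classical proof that the Eichler--Shimura map is injective. The use of periods to find nonvanishing twists in weight~$2$ goes back to Shimura~\cite{ShimuraPeriods}. For newforms, the statement of Lemma~\ref{la:shift} follows from Rohrlich's nonvanishing theorem~\cite{Rohrlich}, so its interest lies in its proof. Related vanishing criteria that use all critical points at once are proved by modular symbols in~\cite{DN}, following Merel.

\subsection{Other spanning theorems}

Khuri-Makdisi~\cite{KM} shows for $N \ge 3$ that the algebra generated by $\cE_1(N)$ contains all modular forms for $\Ga(N)$ of weight at least~$2$. This gives the case $k = 2$ of Theorem~\ref{thm:B} with $N_0 = N$, but in weight $k$ it uses $k$ factors. Bachmann and van Ittersum~\cite{BvI} recently found an algebraic proof of the spanning theorem in level one, where the weights of the two factors vary, and asked for such proofs in higher level. Our argument still relies on Rankin's method, and so does not answer their question.

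\end{document}
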